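\documentclass[12pt]{amsart}
\usepackage{times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that certain partial flag manifolds are not geometrically formal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick and Terzi\'c proved that no closed oriented manifold with the cohomology ring of
$F_n=SU(n+2)/S(U(n)\times U(1)\times U(1))$, $n\geq 1$, is geometrically formal. We prove this by contracting one
relation with one vector. A variant of the argument excludes every generalized flag manifold of a simple group with
$b_2\geq 2$. The same relations also give a short calculation of Chern numbers of $F_n$.
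\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The subject of this note is the family of flag manifolds
$$
F_n = SU(n+2)/S(U(n)\times U(1)\times U(1)) \ , \qquad n\geq 1 \ ,
$$
of real dimension $4n+2$. We regard a point of $F_n$ as an ordered pair of orthogonal lines in $\C^{n+2}$. Each
line gives a cohomology class of degree two, and everything we need about $F_n$ follows from a few relations between
these two classes. Cohomology has real coefficients throughout.

\subsection{Geometric formality}

Following Kotschick~\cite{K}, one calls a Riemannian metric formal if its harmonic forms are closed under the wedge
product, and a closed manifold geometrically formal if it carries such a metric. Kotschick and Terzi\'c showed that
$F_1$ is not geometrically formal~\cite{KT1}, and then that the same is true, for every $n\geq 1$, of each closed
oriented manifold with the cohomology ring of $F_n$, see~\cite[Theorem~1]{KT2}. Our main purpose is to give a simpler
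proof of this theorem, which is Theorem~\ref{t:main} below.

The proof in~\cite{KT2} starts by determining the ranks of two harmonic $2$-forms $x$ and $z$. A relation between them
is contracted with all $2n$ vectors of a basis for the kernel of $x$, and then with a vector in the kernel of $z$. The
outcome is finally compared with the volume form. The same steps reappear in the work of Grama, Negreiros and
Oliveira~\cite{GNO}, and we know of no shorter proof in the literature.

We observe that the kernel of $x$ and the ranks are not needed. If the relation is contracted just once, with a vector
$v$ in the kernel of $z$, and multiplied by $x^n$, then what remains is, up to a constant, the contraction of the
volume form with $v$. The idea of contracting relations with null vectors is due to Kotschick and Terzi\'c~\cite{KT1},
and so is the relation we use. For a six-dimensional biquotient with a quadratic relation they also argued with a
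single vector~\cite[Section~4]{KT3}.

\subsection{The volume polynomial}

Replacing the contraction by a derivation of degree zero leads to a more general obstruction. On a geometrically formal
manifold of dimension $2N$, the distinct linear factors of the polynomial $b\mapsto b^N$ on $H^2$ are linearly
independent, provided the polynomial is not zero. This rules out all generalized flag manifolds of simple groups with
$b_2\geq 2$. Complete flag manifolds and some families of partial ones were treated case by case
in~\cite{KT1,KT2,GNO}. The closest general result that we know is due to Grosjean and Nagy~\cite[Section~4]{GN}, who
showed that the harmonic $2$-forms of a formal metric are closed under a triple product.

\subsection{Chern numbers}

Borel and Hirzebruch~\cite{BH} found two complex structures on $F_2$ with different values of $c_1^5$, and
Hirzebruch~\cite{H} later explained this example geometrically. In~\cite{KT2} the calculation was extended to all $n$,
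and to a nearly K\"ahler structure. We recover the formulae of~\cite{KT2} involving only $c_1$ and $c_2$ from one rule
for evaluating top degree classes. This rule is classical, and expresses the fact that $F_n$ is a Milnor
hypersurface in $\C P^{n+1}\times\C P^{n+1}$.

\subsection*{Outline of the paper}

Section~\ref{s:coho} contains the complete proof of the main theorem, including the derivation of the relations.
Sections~\ref{s:vol} and~\ref{s:Chern}, on the volume polynomial and on Chern numbers, are supplements and play no part
in that proof. Section~\ref{s:final} records a further consequence of the arguments.

\section{The cohomology relations and geometric formality}\label{s:coho}

Let $L$ and $L'$ be the two tautological line bundles over $F_n$, and let $Q$ be the orthogonal complement of
$L\oplus L'$ in the trivial bundle $\C^{n+2}$. The map $(L,L')\mapsto L$ is a fiber bundle over $\C P^{n+1}$ with fiber
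$\PP(L^{\perp})=\C P^n$. We orient $F_n$ by the complex orientations of base and fiber.

\begin{prop}\label{p:rel}
The classes $x=-c_1(L)$ and $z=-c_1(L')$ satisfy
\begin{gather}
x^{n+2}=z^{n+2}=0 \ , \label{eq:nil}\\
z^{n+1}+xz^n+x^2z^{n-1}+\ldots+x^{n+1}=0 \ , \label{eq:rel}\\
\langle x^{n+1}z^n,[F_n]\rangle=1 \ . \label{eq:top}
\end{gather}
\end{prop}
\begin{proof}
Both classes are pullbacks of the hyperplane class of $\C P^{n+1}$, which gives~\eqref{eq:nil}. As $L\oplus L'\oplus Q$
is trivial, $c(Q)=(1-x)^{-1}(1-z)^{-1}$. So the left hand side of~\eqref{eq:rel} is $c_{n+1}(Q)$, and this vanishes
because $Q$ has rank $n$. Finally, $z$ restricts to the hyperplane class on each fiber $\PP(L^{\perp})$, and integration
over the fiber gives~\eqref{eq:top}.
\end{proof}

We can now prove the theorem of Kotschick and Terzi\'c.

\begin{thm}\label{t:main}
Let $n\geq 1$, and let $M$ be a closed oriented manifold whose cohomology ring is isomorphic to that of $F_n$. Then
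$M$ carries no formal metric.
\end{thm}
\begin{proof}
The cohomology shows that $\dim M=4n+2$. Assume that there is a formal metric, and represent $x$ and $z$ by harmonic
forms. Polynomials in these forms are harmonic, and exact harmonic forms vanish, so~\eqref{eq:nil} and~\eqref{eq:rel}
hold pointwise. By~\eqref{eq:top} there is a point at which $x^{n+1}z^n\neq 0$. We work in the tangent space at this
point.

Since $n+2\leq 2n+1$, we have $z^{2n+1}=0$, so there is a vector $v\neq 0$ with $i_vz=0$. Contract~\eqref{eq:rel} with
$v$ and multiply by $x^n$:
$$
i_vx\wedge\left(x^nz^n+2x^{n+1}z^{n-1}+\ldots+(n+1)x^{2n}\right)=0 \ .
$$
Every term after the first is zero, because $(n+2)\,i_vx\wedge x^{n+1}=i_v(x^{n+2})=0$. Therefore
$$
i_v(x^{n+1}z^n)=(n+1)\,i_vx\wedge x^nz^n=0 \ ,
$$
which is impossible for a non-zero form of top degree.
\end{proof}

\begin{rem}
All that matters about the coefficients in~\eqref{eq:rel} is that the coefficient of $xz^n$ is not zero. For the
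symmetric space $\C P^{n+1}\times\C P^n$, which is geometrically formal, \eqref{eq:nil} and~\eqref{eq:top} hold as
well, but~\eqref{eq:rel} is replaced by $z^{n+1}=0$.
\end{rem}

\section{The volume polynomial and generalized flag manifolds}\label{s:vol}

The volume polynomial of a closed connected oriented manifold $M$ of dimension $2N$ is the function
$P(b)=\langle b^N,[M]\rangle$ on $H^2(M)$.

\begin{ex}\label{ex:vol}
Multiplying~\eqref{eq:rel} by $x^n$ gives $x^nz^{n+1}=-x^{n+1}z^n$, and all other monomials of this degree vanish
by~\eqref{eq:nil}. Hence every homogeneous polynomial $f$ of degree $2n+1$ satisfies
\begin{equation}\label{eq:rule}
\langle f(x,z),[F_n]\rangle=\text{the coefficient of } x^{n+1}z^{n+1} \text{ in the polynomial } (z-x)f \ .
\end{equation}
In particular, the volume polynomial of $F_n$ is
\begin{equation}\label{eq:vol}
P(sx+tz)=\binom{2n+1}{n}s^nt^n(s-t) \ .
\end{equation}
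It has three distinct linear factors in two variables.
\end{ex}

\subsection{A general obstruction}

The next theorem shows that this property alone is incompatible with a formal metric.

\begin{thm}\label{t:vol}
Suppose that $M$ is geometrically formal and that $P$ is not identically zero. If
$\ell_1,\ldots,\ell_k\colon H^2(M)\rightarrow\C$ are pairwise non-proportional linear forms dividing $P$, then they are
linearly independent.
\end{thm}
The last step of the proof is the usual argument for the independence of relative invariants of a prehomogeneous
vector space, cf.~\cite{SK}.
\begin{proof}
Choose $\omega\in H^2(M)$ with $P(\omega)\neq 0$. The linear forms $\ell_i/\ell_i(\omega)$ are distinct, so there is an
$a\in H^2(M)$ for which the numbers $\ell_i(a)/\ell_i(\omega)$ are distinct. Represent all classes by harmonic forms for
a formal metric, and evaluate them on the tangent space $V$ at a point where $\omega^N\neq 0$. Then each class $c$ of
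top degree becomes $\langle c,[M]\rangle\mu$, for a fixed volume form $\mu$ on $V$.

As $\omega$ is non-degenerate on $V$, the equation $2\omega(X\cdot,\cdot)=a$ defines an endomorphism $X$ of $V$. Let
$\partial$ be the derivation of $\Lambda^*V^*$ which extends the transpose of $X$. Then $\partial\omega=a$ and
$\partial\mu=(\tr X)\mu$. By Poincar\'e duality there is a unique linear map $D\colon H^2(M)\rightarrow H^2(M)$ such
that
$$
Db\wedge c=\partial b\wedge c \qquad\text{on } V, \text{ for all } b\in H^2(M) \text{ and } c\in H^{2N-2}(M) \ .
$$
It satisfies $D\omega=a$. Taking $c=b^{N-1}$ we find
$$
N\,Db\wedge b^{N-1}=\partial(b^N)=(\tr X)\,b^N \ .
$$
This says that $\delta P=(\tr X)P$, where $\delta$ is differentiation along the linear vector field $b\mapsto Db$.

Write $P=\ell_i^mR$ with $R$ not divisible by $\ell_i$. Since $\ell_i^m$ divides
$\delta P=m\ell_i^{m-1}(\delta\ell_i)R+\ell_i^m\delta R$, the form $\ell_i$ divides $\delta\ell_i=\ell_i\circ D$. Thus
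$\ell_i$ is an eigenvector of the transpose of $D$, and evaluation at $\omega$ shows that its eigenvalue is
$\ell_i(a)/\ell_i(\omega)$. Eigenvectors with distinct eigenvalues are linearly independent.
\end{proof}

\subsection{Application to generalized flag manifolds}

Let $G$ be a compact connected simple Lie group, and $H$ the centralizer of a torus. Choose simple roots
$\alpha_1,\ldots,\alpha_l$ of $G$ so that $\alpha_{r+1},\ldots,\alpha_l$ are simple roots for $H$, and let $\Psi$ be
the set of positive roots of $G$ that are not roots of $H$. We use the following results of Borel and
Hirzebruch~\cite[\S 14 and 24.10]{BH}. The space $H^2(G/H)$ is identified with the space of real weights $\lambda$
orthogonal to $\alpha_{r+1},\ldots,\alpha_l$, so that $b_2(G/H)=r$, and for some constant $C\neq 0$ one has
\begin{equation}\label{eq:BH}
P(\lambda)=C\prod_{\alpha\in\Psi}(\lambda,\alpha) \ .
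\end{equation}

\begin{cor}\label{c:flag}
If $b_2(G/H)\geq 2$, then no closed oriented manifold with the cohomology ring of $G/H$ is geometrically formal.
\end{cor}
\begin{proof}
The ring determines $P$ up to a non-zero constant. By~\eqref{eq:BH}, the coordinates $t_i=(\lambda,\alpha_i)$,
$1\leq i\leq r$, divide $P$. The highest root $\sum m_i\alpha_i$ has all $m_i>0$. So it lies in $\Psi$, and contributes
the factor $m_1t_1+\ldots+m_rt_r$. For $r\geq 2$ these $r+1$ factors are pairwise non-proportional and linearly
dependent, and Theorem~\ref{t:vol} applies.
\end{proof}

\section{Chern numbers of the three almost complex structures}\label{s:Chern}

The three structures considered in~\cite{KT2} can be described as follows. Regarding $(L,L')$ as the flag
$L\subset L\oplus L'$ gives the complex structure $I$ of $\PP(T\C P^{n+1})$, with tangent bundle
$$
\Hom(L,L')\oplus\Hom(L,Q)\oplus\Hom(L',Q) \ .
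$$
Regarding it as the flag $L\subset L\oplus Q$ gives the complex structure $J$ of $\PP(T^*\C P^{n+1})$, for which the
third summand is conjugated. Conjugating the first summand as well gives the nearly K\"ahler structure $\hat J$. The
orientation of $I$ is the one fixed in Section~\ref{s:coho}. Those of $J$ and $\hat J$ differ from it by the signs
$(-1)^n$ and $(-1)^{n+1}$.

\begin{prop}\label{p:Chern}
With $u=x-z$, the total Chern classes are
$$
c(I)=\frac{(1+x)^{n+2}(1+z)^{n+2}}{1-u} \ , \quad
c(J)=\frac{(1+x)^{n+2}(1-z)^{n+2}}{1+u} \ , \quad
c(\hat J)=c(J)\,\frac{1-u}{1+u} \ .
$$
\end{prop}
\begin{proof}
The first summand has total Chern class $1+u$. Tensoring $L\oplus L'\oplus Q=\C^{n+2}$ with the duals of $L$ and of
$L'$ shows that the other two have total Chern classes $(1+x)^{n+2}/(1+u)$ and $(1+z)^{n+2}/(1-u)$. Conjugating a
summand changes the signs of the variables in its Chern class.
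\end{proof}

Together with~\eqref{eq:rule}, this exhibits every Chern number as a coefficient of an explicit power series. For
example, we have the following formulae, of which~\eqref{eq:I1}, \eqref{eq:I2} and the cases $k\leq 2$
of~\eqref{eq:J} are in~\cite[Theorems~3--5]{KT2}.

\begin{thm}\label{t:Chern}
The structure $I$ satisfies
\begin{align}
c_1^{2n+1}&=2(n+1)^n(n+3)^n\binom{2n+1}{n} \ , \label{eq:I1}\\
c_1^{2n-1}c_2&=4(n^4+7n^3+17n^2+16n+7)(n+1)^{n-2}(n+3)^{n-2}\binom{2n-1}{n} \ . \label{eq:I2}
\end{align}
Put $\epsilon=1$ for $J$ and $\epsilon=-1$ for $\hat J$, and let $m=\frac12\left((n+\epsilon)^2-n-1\right)$. Then, for
$0\leq k\leq n$, these two structures satisfy
\begin{equation}\label{eq:J}
c_1^{2n+1-2k}c_2^k=\epsilon\,(n+\epsilon)^{2n+1-2k}\sum_{j=0}^k\binom{k}{j}(n+2)^jm^{k-j}\binom{2n+2-2j}{n+1-j} \ .
\end{equation}
\end{thm}
\begin{proof}
By Proposition~\ref{p:Chern}, all three structures have the same Pontryagin class
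$$
p=c_1^2-2c_2=(n+2)(x^2+z^2)-u^2=(n+1)u^2+2(n+2)xz \ .
$$
For $J$ and $\hat J$ we have $c_1=(n+\epsilon)u$, and hence $c_2=mu^2-(n+2)xz$. By~\eqref{eq:rule}, the class
$(-xz)^ju^{2n+1-2j}$ has the value $\epsilon\binom{2n+2-2j}{n+1-j}$ in the orientation of the structure in question.
Expanding $c_2^k$ gives~\eqref{eq:J}.

For $I$ we have $c_1=sx+tz$ with $s=n+3$ and $t=n+1$, so~\eqref{eq:I1} is a value of~\eqref{eq:vol}. Next,
$$
(z-x)p=(n+1)(z^3-x^3)+(n-1)(x^2z-xz^2) \ .
$$
Since $(n+1)\binom{2n-1}{n+1}=(n-1)\binom{2n-1}{n}$, the rule~\eqref{eq:rule} gives
$$
c_1^{2n-1}p=(n-1)(s-t)(s^2+t^2)\,B=4(n-1)(n^2+4n+5)\,B \ , \qquad B=(st)^{n-2}\binom{2n-1}{n} \ .
$$
In the same notation~\eqref{eq:I1} reads $c_1^{2n+1}=4(2n+1)(n+1)(n+3)^2B$. Half the difference of these two numbers
is~\eqref{eq:I2}.
\end{proof}

\begin{cor}[\cite{KT2}]
For $n\geq 2$ the Chern number $c_1^{2n+1}$ distinguishes $I$ from $J$.
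\end{cor}
\begin{proof}
The value for $J$ is $2(n+1)^{2n+1}\binom{2n+1}{n}$, so equality would mean $(n+3)^n=(n+1)^{n+1}$. Then $n+1$ and $n+3$
would have the same prime factors. Both would be powers of two, which forces $n=1$.
\end{proof}

\begin{ex}
For $n=2$ the values of $c_1^5$ for $I$, $J$ and $\hat J$ are $4500$, $4860$ and $-20$, and those of $c_1^3c_2$ are
$2148$, $2268$ and $-4$, in agreement with the table in~\cite{KT2}.
\end{ex}

\section{Final remarks}\label{s:final}

In the proofs of Theorems~\ref{t:main} and~\ref{t:vol}, the formal metric serves only to produce a homomorphism of
graded algebras $H^*(M)\rightarrow\Lambda^*\R^d$, $d=\dim M$, which is non-zero in degree $d$. So no such homomorphism
exists for the manifolds in Theorem~\ref{t:main} and Corollary~\ref{c:flag}. Heikkil\"a and
Pankka~\cite[Theorem~1.1]{HP} proved that $H^*(M)$ embeds in $\Lambda^*\R^d$ as a graded algebra whenever the closed
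connected oriented Riemannian $d$-manifold $M$ receives a non-constant quasiregular map from $\R^d$. Hence none of
these manifolds receives such a map.

\begin{thebibliography}{10}

\bibitem{BH}
A.~Borel and F.~Hirzebruch, \emph{Characteristic classes and homogeneous spaces, I, II}, Amer. J. Math. \textbf{80}
(1958), 458--538, and \textbf{81} (1959), 315--382.

\bibitem{GNO}
L.~Grama, C.~J.~C.~Negreiros and A.~R.~Oliveira, \emph{Invariant almost complex geometry on flag manifolds: geometric
formality and Chern numbers}, arXiv:1506.08741.

\bibitem{GN}
J.-F.~Grosjean and P.-A.~Nagy, \emph{On the cohomology algebra of some classes of geometrically formal manifolds},
arXiv:math/0606095.

\bibitem{HP}
S.~Heikkil\"a and P.~Pankka, \emph{De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean},
arXiv:2302.11440.

\bibitem{H}
F.~Hirzebruch, \emph{The projective tangent bundles of a complex three-fold}, Pure Appl. Math. Q. \textbf{1} (2005),
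441--448.

\bibitem{K}
D.~Kotschick, \emph{On products of harmonic forms}, Duke Math. J. \textbf{107} (2001), 521--531.

\bibitem{KT1}
D.~Kotschick and S.~Terzi\'c, \emph{On formality of generalized symmetric spaces}, Math. Proc. Cambridge Philos. Soc.
\textbf{134} (2003), 491--505.

\bibitem{KT2}
D.~Kotschick and S.~Terzi\'c, \emph{Chern numbers and the geometry of partial flag manifolds}, Comment. Math. Helv.
\textbf{84} (2009), 587--616. Theorem numbers refer to arXiv:0709.3026.

\bibitem{KT3}
D.~Kotschick and S.~Terzi\'c, \emph{Geometric formality of homogeneous spaces and of biquotients}, Pacific J. Math.
\textbf{249} (2011), 157--176.

\bibitem{SK}
M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative
invariants}, Nagoya Math. J. \textbf{65} (1977), 1--155.

\end{thebibliography}

\end{document}
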